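# Ranking Systemic Risk Forecasts without Elicitability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts are usually ranked by average scores, which presupposes an elicitable target. The pair (VaR, CoVaR) is not elicitable. We determine how accurately its forecasts can be ranked nonetheless. With $n$ observations, no scoring function, real-valued or multi-objective, reliably places the ideal forecast ahead of rivals whose root mean squared error is of smaller order than $n^{-1/4}$. This order is attained. We then construct a ranking that exposes errors of order $\log n/\sqrt n$, which is optimal up to the logarithm. Like an average score, it is transitive and judges each forecaster on its own track record. It exists for every regular conditionally elicitable functional, and it satisfies a finite-sample oracle inequality for many misspecified forecasters without stationarity or mixing.

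**Keywords:** Backtesting, CoVaR, Elicitability, Forecast Ranking, Systemic Risk

**JEL classification:** C14, C52, C53, C58, G32

## 1 Motivation

Anyone who holds several risk models has to rank them. The standard device is the average of a scoring function. Its use is justified when the target is *elicitable*, that is, when it uniquely minimizes an expected score (Gneiting, 2011). Comparative backtesting rests on this property (Nolde and Ziegel, 2017), and it is commonly regarded as a prerequisite for ranking forecasts.

Leading systemic risk measures lack it. The CoVaR of Adrian and Brunnermeier (2016), in the version of Girardi and Ergün (2013), is only *conditionally* elicitable in the sense of Emmer et al. (2015): it becomes elicitable once the Value-at-Risk (VaR) is held fixed. Fissler and Ziegel (2016) asked whether conditional elicitability implies joint elicitability. Fissler and Hoga (2024) showed that (VaR, CoVaR) is a counterexample and proposed a lexicographically ordered bivariate score instead.

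Dimitriadis and Hoga (2022) estimate their dynamic CoVaR models with this score and use it to compare twelve forecasting models. They note that multi-model procedures such as the model confidence set are unavailable for bivariate scores, and they test each model against a single baseline. This leaves a basic question open. Can systemic risk forecasts be put in a reliable order, and how small are the errors that such an order can expose?

We study this question for *league tables*. A league table orders forecasters by a key computed from their own forecasts and the outcomes. It is therefore transitive, and no third entrant can change the order of two forecasters. Average scores are a special case.

Our first contribution concerns scoring functions. We exhibit one rival with error of order $n^{-1/4}$ whose expected score is within a small fraction of a standard error of the ideal one, *for all scoring functions at once*. We also show that $n^{-1/4}$ is the exact minimax rate for rankings by scores. The bivariate score in current use does worse, and its comparative backtest can be made to favor a false forecast over the ideal one.

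Our second and main contribution is a league table that removes almost all of this loss. For (VaR, CoVaR), the results are as follows.

| Ranking device | Smallest error that is reliably exposed |
|---|---|
| Bivariate score in current use | does not tend to zero |
| Best scoring function | of order $n^{-1/4}$ |
| Best league table | between $n^{-1/2}$ and $n^{-1/2}\log n$ |

The construction works for general conditionally elicitable functionals. Thus, although conditional elicitability does not imply joint elicitability, it does yield a ranking of nearly parametric accuracy.

Choosing among models by pairwise tests is classical (Birgé, 2006), but the verdict of such a tournament may depend on who else takes part. Our main tool, Lemma 1, turns a pairwise comparison into a total order with an error bound free of the dimension. It uses the correlated sampling of Kleinberg and Tardos (2002), in the Poisson form of Angel and Spinka (2019). Randomly shifted rounding and coupled Gaussian perturbations are borrowed from work on replicable algorithms (Impagliazzo et al., 2022; Karbasi et al., 2023). To our knowledge, the resulting order and the rates above are new.

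Section 2 sets up the problem and defines the table. Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

## 2 Forecasts and Rankings

### 2.1 The CoVaR

Fix $\alpha,\beta\in(0,1)$. The losses $W_t=(X_t,Y_t)$, $t=1,\dots,n$, are adapted to a filtration $(\mathcal F_t)$, and $\mathcal F_{t-1}$ contains everything known to any forecaster before period $t$. Given $\mathcal F_{t-1}$, the VaR $v_t^*$ is the $\beta$-quantile of $X_t$. The CoVaR $c_t^*$ is the $\alpha$-quantile of $Y_t$ given also that $X_t\ge v_t^*$.

A *forecaster* is a sequence of $\mathcal F_{t-1}$-measurable reports $r_t=(v_t,c_t)$. The *ideal* forecaster reports $r_t^*=(v_t^*,c_t^*)$. All reports, including the ideal ones, lie in a known bounded range, normalized to $[0,1]^2$. Losses may first be standardized by a common predictable scale.

An *environment* specifies the filtration, the losses and the forecasters. It belongs to the class $\mathcal P_K$ if $W_t$ has a conditional density $f_t$ given $\mathcal F_{t-1}$, with first marginal $f_t^X$, such that

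$$
f_t^X\le K,\qquad f_t^X(u)\ge \frac1K,\qquad \frac1K\le\int_{v_t^*}^\infty f_t(x,u)\,dx\le K\qquad\text{for }u\in[0,1].\tag{1}
$$

Serial dependence is unrestricted.

Let $\rho_\beta(v,x)=(\mathbb 1_{\{x\le v\}}-\beta)(v-x)$. The bivariate score used by Dimitriadis and Hoga (2022) has components

$$
S_1(v,w)=\rho_\beta(v,x),\qquad S_2(v,c,w)=\mathbb 1_{\{x>v\}}\,\rho_\alpha(c,y),\qquad w=(x,y).\tag{2}
$$

### 2.2 League Tables

A *league table* is a measurable map from a track record $(r_t,W_t)_{t\le n}$ to a key in $\mathbb R^d$, for some $d$. It may use random numbers that are common to all forecasters and independent of the environment. One forecaster is *ahead* of another if its key is strictly smaller in the lexicographic order. A *scoring function* is a measurable $\mathbb R^d$-valued map $S(r,w)$, possibly depending on $n$. It defines the key $\sum_t S(r_t,W_t)$.

The error of a forecaster is
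$$
\operatorname{RMSE}=\Big(n^{-1}\sum_{t=1}^n\|r_t-r_t^*\|^2\Big)^{1/2}.
$$
For $\delta\in(0,1/2)$, the *resolution* of a table is the infimum of all $\varepsilon$ such that, for every environment in $\mathcal P_K$ and every rival,

$$
\mathbb P\{\text{the rival has RMSE}\ge\varepsilon\text{ and the ideal forecaster is not ahead of it}\}\le\delta .
$$

### 2.3 Construction of a League Table

We work in a general two-stage setting. Reports are $r=(v,c)\in[0,1]^p\times[0,1]^q$, and $W_t$ takes values in a Euclidean space. A score $S_1(v,w)$ elicits $v_t^*$, and a score $S_2(v,c,w)$ elicits $c_t^*$ when $v=v_t^*$. Let $\Gamma(v,v',w)$ be a measurable Lipschitz constant of
$$
c\mapsto S_2(v,c,w)-S_2(v',c,w).
$$
For (2), take $\Gamma=|\mathbb 1_{\{x>v\}}-\mathbb 1_{\{x>v'\}}|$.

The difficulty with $S_2$ is that each forecaster chooses the stress event on which it is scored. Two forecasters can be compared fairly by scoring both on the event chosen by one of them, but this comparison is not a difference of individual scores. We first approximate it by an expression of the form

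$$
\tau=H'-H+\omega(\mathbf z,\mathbf z'),\qquad \omega(\mathbf z,\mathbf z')=\operatorname{Im}\sum_a \bar z_a z'_a ,\tag{3}
$$

where the number $H$ and the complex vector $\mathbf z$ depend on one track record, and $(H',\mathbf z')$ on the other. We then convert $\tau$ into an order. The only tuning parameter is a weight $M\ge1$.

*Step 1: features.* Let $L=\lceil\log_2n\rceil$. For $l=1,\dots,L$ and $g\in\mathcal G_l=(2^{-l}\mathbb Z\cap[0,1])^p$, put

$$
\phi_{l,g}(v)=\prod_{i=1}^p\cos\!\big(\pi2^{l-1}(v_i-g_i)\big)\,\mathbb 1_{\{|v_i-g_i|\le2^{-l}\}}.
$$

Set $\mathcal G_0=\{0\}$ and $\phi_{0,0}\equiv1$. Then $\sum_g\phi_{l,g}^2\equiv1$ at every level. For each triple $\iota=(l,g,g')$ with $1\le l\le L$, $g\in\mathcal G_l$ and $g'\in\mathcal G_{l-1}$, let

$$
\theta_\iota=\phi_{l,g}\,\phi_{l-1,g'},\qquad B_\iota(c,w)=S_2(g,c,w)-S_2(g',c,w),\qquad \Gamma_\iota(w)=\Gamma(g,g',w).
$$

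With $\kappa_l=2^l/\sqrt M$, define

$$
h(r,w)=MS_1(v,w)+S_2(0,c,w),\qquad
z_\iota(r,w)=\theta_\iota(v)\sqrt{\frac{\Gamma_\iota(w)}{\kappa_l}}\,\exp\Big(\mathrm i\,\frac{\kappa_lB_\iota(c,w)}{\Gamma_\iota(w)}\Big),\tag{4}
$$

where $z_\iota=0$ if $\Gamma_\iota=0$. A track record is summarized by $H=\sum_th(r_t,W_t)$ and $\mathbf z=(z_\iota(r_t,W_t))_{\iota,t}$.

*Step 2: keys.* Let $J=2L$. Independently for $j=0,\dots,J$, draw a standard uniform variable $U_j$ and a Poisson process of points $(\mathbf g,u,s)$ with Lebesgue intensity. Here $\mathbf g$ ranges over the feature space and $u,s>0$.

Let $\varphi_{j,\mathbf z}$ be the Gaussian density centered at $\mathbf z$ whose real coordinates are independent with variance $4^j$. Among the points with $u\le\varphi_{j,\mathbf z}(\mathbf g)$, take the one with the smallest $s$, and call its first component $G_j(\mathbf z)$. Then $G_j(\mathbf z)$ has density $\varphi_{j,\mathbf z}$. The key is $(R_J,\dots,R_0)$, where

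$$
R_j=\Big\lfloor 4^{-j}\big\{H+\omega(G_j(\mathbf z),\mathbf z)\big\}+U_j\Big\rfloor .\tag{5}
$$

Nearby feature vectors usually receive the same center $G_j$. In that case, the difference of the terms in braces is $\tau$ plus Gaussian noise.

**Remark 1.** For fixed $p$, the keys of $m$ forecasters can be simulated in expected time polynomial in $n$ and $m$. Only Poisson points below one of the $m$ graphs matter. Pick a graph uniformly, draw a uniform point below it, and keep the point with probability one over the number of graphs above it. The retained points are uniform on the union of the $m$ regions. A proposal is retained and lies below a given graph with probability $1/m$, so $O(m\log m)$ proposals per level suffice on average.

## 3 Accuracy of the Rankings

Write $\mathbb E_{t-1}$ for expectation under the conditional law of $W_t$ given $\mathcal F_{t-1}$. Our upper bounds use the following conditions.

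**Assumption 1.** There is $K\ge1$ such that, almost surely, for all $t$ and all arguments:

(i) $S_1$ is 1-Lipschitz in $v$, and $S_2$ is 1-Lipschitz in $c$.

(ii) $K^{-1}\|v-v_t^*\|^2\le\mathbb E_{t-1}[S_1(v,W_t)-S_1(v_t^*,W_t)]\le K\|v-v_t^*\|^2$.

(iii) $K^{-1}\|c-c_t^*\|^2\le\mathbb E_{t-1}[S_2(v_t^*,c,W_t)-S_2(v_t^*,c_t^*,W_t)]\le K\|c-c_t^*\|^2$.

(iv) $0\le\Gamma\le2$ and $\mathbb E_{t-1}\Gamma(v,v',W_t)\le K\|v-v'\|$.

Items (ii) and (iii) are a quantitative form of conditional elicitability. Item (iv) asks for continuity in $v$ only on average, so $S_2$ may be discontinuous.

**Example 1.** In $\mathcal P_K$, the scores (2) satisfy Assumption 1 with constant $2K$. Indeed, the expectations in (ii) and (iii) vanish at the ideal report together with their derivatives, and their second derivatives are the quantities bounded in (1). Item (iv) follows from $f_t^X\le K$.

The assumption also covers the marginal expected shortfall of a bounded loss, with $S_2$ a multiple of $\mathbb 1_{\{x>v\}}(c-y)^2$.

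For forecasters $k=1,\dots,m$, we measure accuracy by

$$
D_k=\sum_{t=1}^n\Big\{M\|v_t^{(k)}-v_t^*\|^2+\|c_t^{(k)}-c_t^*\|^2\Big\}.
$$

Note that $n\operatorname{RMSE}_k^2\le D_k\le Mn\operatorname{RMSE}_k^2$.

### 3.1 Scoring Functions

We begin with the score in current use.

**Proposition 1.** *Let the $W_t$ be i.i.d. and nondegenerate bivariate normal. Let a rival report $(v^*+a_n,c^*+b_n)$, where $a_n=n^{-1/2}/\log n$. Denote by $T_1,T_2$ the $t$-statistics of the rival-minus-ideal differences in the two components of (2). Then $T_1\to N(0,1)$ in distribution, whatever $b_n$ is. If $b_n=n^{-1/4}/\log n$, then $T_2\to-\infty$ in probability.*

*Proof.* See Appendix C.

Hence a rival with a fixed CoVaR error is ranked first about half of the time. A rival with a smaller CoVaR error obtains an insignificant VaR difference with the nominal probability, together with a significantly *better* CoVaR score. The comparative backtest reads this pattern as superior systemic risk forecasting. There is no conflict with the theory of Fissler and Hoga (2024), which keeps the forecasters fixed as $n$ grows.

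The next theorem limits what any other score can achieve. An environment is called *i.i.d.* if in each period an independent, identically distributed state is revealed to the forecasters and determines their reports and the law of $W_t$.

**Theorem 1.** *There is $K_0=K_0(\alpha,\beta)$ with the following property. For every $\eta\in(0,1/2)$ there is $a>0$ such that, for all large $n$:*

*(a) There is an i.i.d. environment in $\mathcal P_{K_0}$ with smooth densities in which a rival has $\operatorname{RMSE}\ge an^{-1/4}$ with probability at least $1-\eta$, and yet*
$$
\sqrt n\,|\mathbb E\Delta_t|\le\eta\,\sqrt{\operatorname{Var}\Delta_t},\qquad \Delta_t=S(r_t,W_t)-S(r_t^*,W_t),
$$
*for every real-valued scoring function $S$ with $\mathbb E\Delta_t^2<\infty$.*

*(b) For every scoring function, real-valued or multi-objective, there is an i.i.d. environment in $\mathcal P_{K_0}$ in which, with probability at least $1/2-\eta$, a rival has $\operatorname{RMSE}\ge an^{-1/4}$ and the ideal forecaster is not ahead of it.*

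*Proof.* See Appendix A.

Part (a) bounds the noncentrality of every Diebold–Mariano (1995) statistic by $\eta$. Part (b) imposes no consistency, continuity or moment condition on the score. The rate is attained by a real-valued score whose weight grows with $n$.

**Proposition 2.** *Under Assumption 1, let $M=\sqrt n$ and*
$$
S(r,w)=MS_1(v,w)+S_2(v,c,w)-S_2(v,0,w).
$$
*There is $C=C(K,p,q)$ such that, for $x\ge1$, with probability at least $1-m^2e^{-x}$, forecaster $j$ is ahead of forecaster $k$ whenever $D_k\ge C(D_j+x\sqrt n)$.*

*Proof.* See Appendix C.

### 3.2 The New League Table

Our main result replaces the term $\sqrt n$ in Proposition 2 by a power of $\log n$.

**Theorem 2.** *Suppose Assumption 1 holds. Let $n,m\ge2$, $1\le M\le n$ and $x\ge1$, and let $k_0$ be any index, which may depend on the data. There is $C=C(K,p,q)$ such that, with probability at least*

$$
1-2m^2e^{-x}-C\min\{m,\log n\}\sqrt{\log m}\,\Big(\frac{\log^2n}{M}\Big)^{1/4},
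$$

*the league table (5) puts $k_0$ ahead of every forecaster $k$ with $D_k\ge C(D_{k_0}+Mx)$.*

*Proof.* See Appendix B.

No forecaster has to be correctly specified. Take $M$ to be a sufficiently large multiple of $\delta^{-4}(\log n)^6(\log m)^2$, provided this is at most $n$. Then the forecaster $\hat k$ at the top of the table satisfies

$$
\frac{D_{\hat k}}n\le C\Big\{\min_k\frac{D_k}n+\frac{M\log(4m^2/\delta)}n\Big\}
$$

with probability at least $1-\delta$. For a fixed number of forecasters, $M$ of order $\log^2n$ suffices.

**Corollary 1.** *Fix $\delta\in(0,1/2)$ and $K\ge K_0$. For (VaR, CoVaR) forecasts, there are $a,C>0$ such that, for large $n$:*

*(a) The optimal resolution over all scoring functions lies between $an^{-1/4}$ and $Cn^{-1/4}$.*

*(b) The optimal resolution over all league tables lies between $an^{-1/2}$ and $Cn^{-1/2}\log n$.*

*Proof.* See Appendix C.

**Remark 2.** The gap is not caused by randomization. Suppose also that $f_t^X(x)\le K/(1+x^2)$, as holds for large $K$ in the environments of Theorem 1. Then $1/2+\arctan(X_n)/\pi$ has conditional density at most $\pi K$. Using it as the random seed of a table for the first $n-1$ periods gives a deterministic table, and multiplies the error probability by at most $\pi K$.

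## 4 Conclusion

For (VaR, CoVaR), the failure of elicitability has an exact price for average scores. Exposing an error of size $\varepsilon$ takes of order $\varepsilon^{-4}$ observations in the worst case. Most of this price comes from averaging and not from ranking: a transitive table based on individual track records needs only $\varepsilon^{-2}$ observations, up to logarithms. The same upper bound holds for every conditionally elicitable functional satisfying Assumption 1.

We do not know whether the logarithm in Corollary 1(b) can be removed. Our constants are not optimized and deteriorate as $\alpha,\beta\to1$, and we have not studied the choice of $M$ at realistic sample sizes.

# Appendix

## Notation

The constant $C$ may differ between occurrences. It depends only on $(\alpha,\beta)$ in Appendix A, and only on $(K,p,q)$ in the proofs of Theorem 2 and Proposition 2.

For two reports $r,r'$ in period $t$, write $\Delta v=v'-v$, $\Delta c=c'-c$ and
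$$
e=M\|v-v_t^*\|^2+\|c-c_t^*\|^2,
$$
with $e'$ defined likewise. We repeatedly use
$$
M\|\Delta v\|^2+\|\Delta c\|^2\le2(e+e').
$$

## A Proof of Theorem 1

We place the reports on a thin closed curve and let the rival report a neighbor of the ideal point. Expected score differences then nearly telescope around the curve.

*Step 1: densities.* Let $f_1,f_2$ be normal densities with unit variance whose distribution functions satisfy $F_1(1/2)=\beta$ and $F_2(1/2)=\alpha$. Put $f_0(x,y)=f_1(x)f_2(y)$. Choose $K_0$ so that (1) holds, for any $v_t^*\in[0,1]$, for all densities between $f_0/2$ and $2f_0$ and for the densities $f_0(x,y-\varepsilon)$ with $0\le\varepsilon\le1/2$.

Take smooth, compactly supported $\chi_1,\chi_2,\chi_3$ with $\int\chi_1=0$ and

$$
\int_{-\infty}^u\chi_1=1,\qquad\int_u^\infty\chi_2=1,\qquad\int_u^\infty\chi_3=\tfrac12-u\qquad\text{for }u\in[0,1].
$$

Put $\psi_1=\chi_1(x)f_2(y)$, $\psi_2=\chi_2(x)\chi_1(y)$ and $\psi_3=\chi_3(x)\chi_1(y)$, so that $|\psi_j|\le Cf_0$.

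A positive density $f$ has (VaR, CoVaR) equal to $r=(v,c)$ if and only if both

$$
V_1=\int(\mathbb 1_{\{x\le v\}}-\beta)f\qquad\text{and}\qquad V_2=\int\mathbb 1_{\{x>v\}}(\mathbb 1_{\{y\le c\}}-\alpha)f
$$

vanish. For $r\in[0,1]^2$ and $f=a_0f_0+a_1\psi_1+a_2\psi_2+a_3\psi_3$, integration gives

$$
\begin{aligned}
\int f&=a_0,\qquad V_1=a_0\{F_1(v)-\beta\}+a_1,\\
V_2&=\big[a_0\{1-F_1(v)\}-a_1\big]\{F_2(c)-\alpha\}+a_2+a_3(\tfrac12-v).
\end{aligned}\tag{A.1}
$$

Let $Q(c)=(1-\beta)\{F_2(c)-\alpha\}$. By (A.1), for $\gamma>0$ and $\sigma=\pm1$, the function

$$
f_{r,\sigma}=f_0+\{\beta-F_1(v)\}\psi_1-\{Q(c)+\sigma\gamma(\tfrac12-v)\}\psi_2+\sigma\gamma\psi_3
$$

has mass one and satisfies $V_1=V_2=0$ at $r$.

*Step 2: the curve.* Let $N=\lceil An^{1/4}\rceil$, with $A$ chosen below. For $i$ modulo $N$, define $r_i=(v_i,c_i)$ by

$$
v_i=\tfrac12-\tan(\pi/N)\cos(2\pi i/N),\qquad Q(c_i)=\gamma\sin(2\pi i/N).
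$$

These points lie in $[0,1]^2$ for small $\gamma$ and large $N$. We have $|v_{i+1}-v_i|\le CN^{-2}$ and

$$
Q(c_{i+1})-Q(c_i)=2\gamma\sin\frac\pi N\cos\frac{(2i+1)\pi}N=\gamma(1-v_i-v_{i+1}).\tag{A.2}
$$

In each period, a state $(i,\sigma)$ is drawn uniformly.

- If $\sigma=1$, the ideal report is $r_i$ and the rival reports $r_{i+1}$.
- If $\sigma=-1$, the two reports are interchanged.

The losses have density $f_{i,\sigma}:=f_{r,\sigma}$, where $r$ is the ideal report.

By (A.2), $f_{i,1}$ and $f_{i,-1}$ have the same coefficient of $\psi_2$. Thus, with $g_i=f_{i,1}-\gamma\psi_3$,

$$
|f_{i,\sigma}-(g_i+\sigma\gamma\psi_3)|\le CN^{-2}f_0.\tag{A.3}
$$

Fix $\gamma$ so small that $|g_i-f_0|+\gamma|\psi_3|\le f_0/4$ for all large $N$.

Since $0<Q'\le1$, (A.2) also gives
$$
N^2(c_{i+1}-c_i)^2\ge16\gamma^2\cos^2\{(2i+1)\pi/N\}.
$$
The right side is bounded and has mean $8\gamma^2$. By Chebyshev's inequality, the rival has $\operatorname{RMSE}\ge\gamma/N$ with probability $1-O(1/n)$.

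*Step 3: a family of environments.* Let $E\subset\mathbb R^2$ be measurable with $\int_Ef_0\le N^{-2}$, and set

$$
f^E_{i,\sigma}=f_{i,\sigma}-\sigma\gamma\psi_3\mathbb 1_E+a_0f_0+a_1\psi_1+a_2\psi_2 .
$$

The system (A.1) is triangular in $(a_0,a_1,a_2)$, with unit diagonal and bounded entries. We can therefore choose these coefficients, each of size at most $CN^{-2}$, so that $f^E_{i,\sigma}$ has mass one and $V_1=V_2=0$ at the ideal report. For large $N$ this defines an environment in $\mathcal P_{K_0}$. Let $P_E$ be its law of $(i,\sigma,W)$.

Let $\tilde P_E$ be the law with joint density
$$
(g_i+\sigma\gamma\psi_3\mathbb 1_{E^c})/(2N).
$$
It has total mass one, because the second term cancels on summing over $\sigma$. By (A.3),

$$
|d\tilde P_E/dP_E-1|\le CN^{-2}.\tag{A.4}
$$

The Kullback–Leibler divergence is thus at most $CN^{-4}$. By Pinsker's inequality, the $n$-fold products are within $C\sqrt nN^{-2}\le CA^{-2}$ in total variation. Choose $A$ so that $CA^{-2}\le\eta/2$, for this constant and for the one in (A.4).

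For a real-valued $S$, put $s_i(w)=S(r_{i+1},w)-S(r_i,w)$. Then
$$
\Delta=\sigma s_i(W)\qquad\text{and}\qquad\sum_is_i\equiv0.
$$

*Step 4: part (a).* Take $E=\emptyset$. The mean of $\Delta$ under $\tilde P_\emptyset$ is $(\gamma/N)\int\sum_is_i\psi_3=0$. By (A.4),

$$
|\mathbb E\Delta|=\big|\mathbb E[(\Delta-\mathbb E\Delta)(1-d\tilde P_\emptyset/dP_\emptyset)]\big|\le CN^{-2}\sqrt{\operatorname{Var}\Delta}.
$$

This proves (a).

*Step 5: part (b) for real-valued scores.* Let $\bar s=\max_i|s_i|$. As $f_0$ has no atoms, there are $\lambda\ge0$ and a set $E$ with $\int_Ef_0=N^{-2}$ such that $\bar s\ge\lambda$ on $E$ and $\bar s\le\lambda$ off $E$. By Step 3, it suffices to show that
$$
\tilde P_E^{\,n}\Big\{\sum_t\Delta_t>0\Big\}\le\tfrac12+o(1)
$$
uniformly in $S$.

Condition on the set of periods with $W_t\in E$, and on $(i_t,W_t)$ in these periods. Then $\sum_t\Delta_t=Z_1+Z_2$ with independent summands:

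- $Z_1$ collects the periods outside $E$. Its terms are independent and bounded by $\lambda$. They are centered because $\int_{E^c}\sum_is_i\psi_3=0$.
- $Z_2$ collects the periods inside $E$. It is a sum of fixed numbers with independent symmetric signs.

Let $\nu$ be the number of terms of $Z_2$ of size at least $\lambda$. Unconditionally, $\nu$ is binomial with mean at least $n/(2N^3)\to\infty$.

If $\lambda=0$, then $Z_1=0$ and the claim follows by symmetry. Otherwise, let $\varsigma^2=\operatorname{Var}Z_1$ and distinguish two cases.

If $\varsigma\ge\nu^{1/8}\lambda$, the Berry–Esseen theorem lets us replace $Z_1$ by a centered normal variable at a cost of $C\nu^{-1/8}$. The sum is then symmetric.

If $\varsigma<\nu^{1/8}\lambda$, Chebyshev's inequality gives $\mathbb P\{Z_1\ge\nu^{1/4}\lambda\}\le\nu^{-1/4}$. By Erdős (1945), a sum with independent symmetric signs and at least $\nu$ coefficients of size at least $\lambda$ falls in any open interval of length $2\lambda$ with probability at most $\nu^{-1/2}$. Hence
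$$
\mathbb P\{Z_2>-\nu^{1/4}\lambda\}\le\tfrac12+C\nu^{-1/4}.
$$

In both cases, $\mathbb P\{Z_1+Z_2>0\}\le1/2+C\nu^{-1/8}$. Since $\nu\to\infty$ in probability, uniformly in $S$, the claim follows.

*Step 6: multi-objective scores.* For $S=(S^1,\dots,S^d)$, put $S_\vartheta=\sum_j\vartheta^jS^j$. As $\vartheta\downarrow0$, the sign of the total score difference under $S_\vartheta$ converges pointwise to its lexicographic sign under $S$.

Every $P_E^n$ is at most $2^n$ times one fixed law, namely that of uniform states and independent losses with density $f_0$. For small $\vartheta$, the two signs therefore agree with probability at least $1-1/n$, uniformly in $E$. Applying Step 5 to $S_\vartheta$ completes the proof. ∎

## B Proof of Theorem 2

We use three lemmas, proved in Section B.1. The first says that the keys respect the comparison (3) whenever it dominates the squared distance between the feature vectors.

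**Lemma 1.** *Fix points $(H_k,\mathbf z_k)$, $k=1,\dots,m$, with $m\ge2$, and put $\tau_k=H_k-H_1+\omega(\mathbf z_1,\mathbf z_k)$. Let $\mathcal K$ be a set of indices on which*
$$
1\le\tau_k<4^{J+1}\qquad\text{and}\qquad\|\mathbf z_k-\mathbf z_1\|^2\le\eta^2\tau_k .
$$
*With probability at least $1-24\eta\min\{m,J+1\}\sqrt{\log m}$, the key (5) of point 1 is smaller than that of every $k\in\mathcal K$.*

The second shows that the features (4) have this property on average.

**Lemma 2.** *Suppose Assumption 1 holds and $\epsilon:=L/\sqrt M\le1$. For reports $r,r'$ in period $t$, let $z=(z_\iota(r,W_t))_\iota$, $z'=(z_\iota(r',W_t))_\iota$ and*
$$
\zeta=h(r',W_t)-h(r,W_t)+\omega(z,z').
$$
*Then:*

*(a) $\mathbb E_{t-1}\zeta\ge e'/K-Ke-C\epsilon(e+e')-C/n$.*

*(b) $|\zeta|\le CM$ and $\zeta^2\le20M(e+e')$.*

*(c) $\|z'-z\|^2\le C\sqrt M$ and $\mathbb E_{t-1}\|z'-z\|^2\le C\epsilon(e+e')$.*

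The third is a standard martingale inequality.

**Lemma 3.** *Let $\zeta_t$ be $\mathcal F_t$-measurable with $|\zeta_t|\le b$. With probability at least $1-e^{-x}$,*
$$
\sum_t\zeta_t\ge\sum_t\mathbb E_{t-1}\zeta_t-b^{-1}\sum_t\mathbb E_{t-1}\zeta_t^2-bx .
$$

**Proof of Theorem 2.** We may assume $\epsilon\le\epsilon_0$ for a small constant $\epsilon_0=\epsilon_0(K,p,q)$, since otherwise the claim is trivial for large $C$. As $M\le n$, this also forces $n\ge\epsilon_0^{-2}$.

For an ordered pair $(j,k)$ of forecasters, the comparison (3) is $\tau_{jk}=\sum_t\zeta_t$. Apply Lemma 3 with $b$ a large multiple of $M$, so that $20M/b\le1/(4K)$. For small $\epsilon_0$, Lemma 2(a) and (b) give

$$
\tau_{jk}\ge\frac{D_k}{2K}-C_1(D_j+Mx)\tag{B.1}
$$

for some $C_1\ge1$.

Next apply Lemma 3 to $-\|z_t'-z_t\|^2$ with $b=C\sqrt M$. By Lemma 2(c) and $\sqrt M\le\epsilon M$,

$$
\|\mathbf z_k-\mathbf z_j\|^2\le2\sum_t\mathbb E_{t-1}\|z_t'-z_t\|^2+C\sqrt M\,x\le C\epsilon(D_j+D_k+Mx).\tag{B.2}
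$$

With probability at least $1-2m^2e^{-x}$, both bounds hold for all pairs.

On this event, take $j=k_0$ and any $k$ with $D_k\ge4KC_1(D_j+Mx)$. Then (B.1) yields
$$
\tau_{jk}\ge D_k/(4K)\ge D_j+Mx\ge1,
$$
and (B.2) yields $\|\mathbf z_k-\mathbf z_j\|^2\le C\epsilon\,\tau_{jk}$. Moreover, $\tau_{jk}\le CnM<4^{J+1}$, since $4^J\ge n^4$ and $n$ is large.

The random numbers in (5) are independent of the data. We may therefore condition on the data and apply Lemma 1 with $\eta^2=C\epsilon$. This gives the stated probability. ∎

### B.1 Proofs of Lemmas 1–3

**Proof of Lemma 1.** Put $s=\sqrt{\log m}$.

*Step 1: common centers.* Suppose that at most $m$ points, including $\mathbf z_1$, lie within distance $a2^j$ of $\mathbf z_1$. We claim that their centers $G_j$ all coincide with probability at least $1-4as$. We may assume $0<a\le s$.

The centers coincide if the first Poisson point below $\max_k\varphi_{j,\mathbf z_k}$ also lies below $\min_k\varphi_{j,\mathbf z_k}$. This has probability
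$$
\mathbb E\min_k\ell_k\big/\mathbb E\max_k\ell_k,\qquad \ell_k=\varphi_{j,\mathbf z_k}/\varphi_{j,\mathbf z_1},
$$
with expectations under $\varphi_{j,\mathbf z_1}$. Each $\log\ell_k$ is normal with some variance $a_k^2\le a^2$ and mean $-a_k^2/2$.

The expected maximum of $m$ centered normal variables with variances at most $a^2$ is at most $\sqrt2\,as$. Jensen's inequality therefore gives
$$
\log\mathbb E\min_k\ell_k\ge-\sqrt2\,as-a^2/2\ge-2as.
$$
With $\nu=s/a\ge1$, we also have
$$
\log\mathbb E\max_k\ell_k\le\frac1\nu\log\sum_k\mathbb E\ell_k^\nu\le\frac{s^2}\nu+\frac{\nu a^2}2\le2as .
$$
The claim follows.

*Step 2: one level.* For $k\in\mathcal K$, let $j_k=\lfloor\log_4\tau_k\rfloor\in\{0,\dots,J\}$. Put
$$
\mathcal K_j=\{k\in\mathcal K:j_k\le j\},\qquad a_j=2^{-j}\max_{k\in\mathcal K_j}\|\mathbf z_k-\mathbf z_1\|,
$$
with $a_j=0$ if $\mathcal K_j$ is empty.

Fix $j$, and let $G=G_j(\mathbf z_1)$ and $y_k=4^{-j}\{H_k+\omega(G,\mathbf z_k)\}$. Since $\omega(\mathbf z_1,\mathbf z_1)=0$,

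$$
y_k-y_1=4^{-j}\tau_k+\xi_k,\qquad \xi_k=4^{-j}\omega(G-\mathbf z_1,\mathbf z_k-\mathbf z_1).
$$

For $k\in\mathcal K_j$, the variable $\xi_k$ is centered normal with variance at most $a_j^2$. Hence $\xi=\max_{k\in\mathcal K_j\cup\{1\}}(-\xi_k)$ is nonnegative and has mean at most $2a_js$.

The fractional part of $y_1+U_j$ is uniform and independent of $G$. It is smaller than $\xi$ with probability at most $2a_js$. Outside this event,

$$
y_k+U_j\ge\lfloor y_1+U_j\rfloor+4^{-j}\tau_k\qquad\text{for all }k\in\mathcal K_j .
$$

Combine this with Step 1. Except with probability $6a_js$, the entry $R_j$ of every $k\in\mathcal K_j$ is at least that of point 1, and it is strictly larger if $j_k=j$.

*Step 3: all levels.* If this holds for every $j$, the key of each $k\in\mathcal K$ is weakly larger at all levels above $j_k$ and strictly larger at level $j_k$. It is therefore lexicographically larger.

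Finally, $a_j\le2\eta\max_{k\in\mathcal K_j}2^{j_k-j}$, so that $\sum_ja_j\le2\eta\min\{2m,J+1\}$. A union bound over $j$ completes the proof. ∎

**Proof of Lemma 2.** Write $\theta=\theta_\iota(v)$ and $\theta'=\theta_\iota(v')$. Put $\Delta B=B_\iota(c',W_t)-B_\iota(c,W_t)$ and $u=\kappa_l\Delta B/\Gamma_\iota$. Terms with $\Gamma_\iota=0$ vanish throughout. By the definition of $\Gamma$,
$$
|\Delta B|\le\Gamma_\iota\|\Delta c\|\qquad\text{and}\qquad|u|\le\kappa_l\|\Delta c\|.
$$

At each level $l$, the following facts hold.

- The $\theta_\iota$ are nonnegative and $C2^l$-Lipschitz, and their squares sum to one.
- At most $4^p$ of them are nonzero at any point.
- If $\theta_\iota\not\equiv0$, then $\|g-g'\|\le C2^{-l}$, so $\mathbb E_{t-1}\Gamma_\iota\le C2^{-l}$ by Assumption 1(iv).

From (4),

$$
\omega(z,z')=\sum_\iota\theta\theta'\,\frac{\Gamma_\iota}{\kappa_l}\sin u,\qquad
\|z'-z\|^2=\sum_\iota\frac{\Gamma_\iota}{\kappa_l}\Big\{(\theta'-\theta)^2+\theta\theta'|e^{\mathrm iu}-1|^2\Big\}.\tag{B.3}
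$$

(a) Telescoping over the levels gives

$$
S_2(0,c,w)+\sum_\iota\theta_\iota^2(v)B_\iota(c,w)=\sum_{g\in\mathcal G_L}\phi_{L,g}^2(v)S_2(g,c,w)=:\tilde S_2(v,c,w).
$$

Suppressing the argument $W_t$, we obtain

$$
\zeta=M\{S_1(v')-S_1(v)\}+\{\tilde S_2(v,c')-\tilde S_2(v,c)\}+\mathcal R,
$$

where

$$
\mathcal R=\sum_\iota\Big\{\theta\theta'\frac{\Gamma_\iota}{\kappa_l}(\sin u-u)+\theta(\theta'-\theta)\Delta B\Big\}.
$$

Since $|\sin u-u|\le u^2/2$, level $l$ contributes to $\mathbb E_{t-1}|\mathcal R|$ at most

$$
C2^{-l}\big\{\kappa_l\|\Delta c\|^2+2^l\|\Delta v\|\|\Delta c\|\big\}\le\frac C{\sqrt M}\big\{M\|\Delta v\|^2+\|\Delta c\|^2\big\}.
$$

Hence $\mathbb E_{t-1}|\mathcal R|\le C\epsilon(e+e')$.

Now replace $\tilde S_2(v,\cdot)$ by $S_2(v_t^*,\cdot)$ in the second pair of braces. By Assumption 1(iv), this changes the conditional mean by at most

$$
C\big(\|v-v_t^*\|+2^{-L}\big)\|\Delta c\|\le C\epsilon(e+e')+C/n .
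$$

By Assumption 1(ii) and (iii), what remains has conditional mean at least $e'/K-Ke$.

(b) The Cauchy–Schwarz inequality gives $\sum\theta\theta'\le1$ at each level. By (B.3), $|\omega(z,z')|\le2L\|\Delta c\|$. As $1\le L\le\sqrt M$,
$$
|\zeta|\le M\|\Delta v\|+3\sqrt M\|\Delta c\|,
$$
which implies both claims.

(c) Use $|e^{\mathrm iu}-1|^2\le2|u|$ in (B.3). Level $l$ then contributes at most $4/\kappa_l+4\|\Delta c\|$, and the sum over levels is at most $C\sqrt M$.

For the conditional mean, use $|e^{\mathrm iu}-1|^2\le u^2$ instead. Level $l$ contributes at most

$$
C\,\frac{2^{-l}}{\kappa_l}\big\{4^l\|\Delta v\|^2+\kappa_l^2\|\Delta c\|^2\big\}=\frac C{\sqrt M}\big\{M\|\Delta v\|^2+\|\Delta c\|^2\big\}.
$$

Summing over the $L$ levels proves (c). ∎

**Proof of Lemma 3.** Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, the partial products of
$$
\exp\{-\zeta_t/b+\mathbb E_{t-1}\zeta_t/b-\mathbb E_{t-1}\zeta_t^2/b^2\}
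$$
form a supermartingale starting at one. Apply Markov's inequality. ∎

## C Proofs of Propositions 1 and 2 and Corollary 1

**Proof of Proposition 1.** The first score difference equals
$$
a_n\{\mathbb 1_{\{X_t\le v^*\}}-\beta+\xi_t\},\qquad 0\le \xi_t\le\mathbb 1_{\{v^*<X_t\le v^*+a_n\}}.
$$
As $\sum_t\xi_t=O_{\mathbb P}(na_n)=o_{\mathbb P}(\sqrt n)$, the central limit theorem gives the limit of $T_1$.

The second score difference is

$$
-\mathbb 1_{\{v^*<X_t\le v^*+a_n\}}\rho_\alpha(c^*,Y_t)+\mathbb 1_{\{X_t>v^*+a_n\}}\{\rho_\alpha(c^*+b_n,Y_t)-\rho_\alpha(c^*,Y_t)\}.
$$

Its first term has mean $-(\mu+o(1))a_n$, where $\mu=f^X(v^*)\,\mathbb E[\rho_\alpha(c^*,Y)\mid X=v^*]>0$. Its second term has mean $O(b_n^2+a_nb_n)=o(a_n)$. Its second moment is $O(a_n+b_n^2)=O(a_n)$.

Since $na_n\to\infty$, the sample mean is $-(\mu+o_{\mathbb P}(1))a_n$, while the sample variance is $O_{\mathbb P}(a_n)$. Thus $T_2\to-\infty$. ∎

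**Proof of Proposition 2.** By the definition of $\Gamma$, the score difference in one period is

$$
\zeta=M\{S_1(v')-S_1(v)\}+\{S_2(v_t^*,c')-S_2(v_t^*,c)\}+\mathcal R,
$$

where $|\mathcal R|\le\sqrt q\,\{\Gamma(v,v_t^*,W_t)+\Gamma(v',v_t^*,W_t)\}$. Both $\mathbb E_{t-1}|\mathcal R|$ and $\mathbb E_{t-1}\mathcal R^2$ are at most

$$
C\{\|v-v_t^*\|+\|v'-v_t^*\|\}\le\frac{e+e'}{4K}+\frac CM .
$$

It follows that $|\zeta|\le CM$ and

$$
\mathbb E_{t-1}\zeta\ge\frac{3e'}{4K}-2Ke-\frac CM,\qquad \mathbb E_{t-1}\zeta^2\le CM(e+e')+\frac CM .
$$

Lemma 3, with $b$ a large multiple of $M$, gives
$$
\sum_t\zeta_t\ge \frac{D_k}{2K}-C\Big(D_j+\frac nM+Mx\Big).
$$
Set $M=\sqrt n$ and take a union bound over the pairs. ∎

**Proof of Corollary 1.** The ideal forecaster has $D=0$, and a rival has $D\ge n\operatorname{RMSE}^2$. By Example 1, the upper bound in (a) follows from Proposition 2. The upper bound in (b) follows from Theorem 2 with $m=2$, $x=\log(16/\delta)$ and $M$ a large multiple of $\delta^{-4}\log^2n$. The lower bound in (a) is Theorem 1(b) with $\eta<1/2-\delta$.

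For the lower bound in (b), consider i.i.d. losses with density $f_0(x,y)$ or $f_0(x,y-\varepsilon)$, where $\varepsilon=(1-2\delta)/\sqrt n$. The constant report $(1/2,1/2)$ is ideal under the first law, and $(1/2,1/2+\varepsilon)$ under the second.

If a table had resolution below $\varepsilon$, the first report would be ahead of the second with probability at least $1-\delta$ under the first law and at most $\delta$ under the second. But by Pinsker's inequality, the two sample laws are within $\sqrt n\,\varepsilon/2<1-2\delta$ in total variation, a contradiction. ∎

## References

Adrian, T. and Brunnermeier, M. K. (2016). CoVaR. *American Economic Review*, 106:1705–1741.

Angel, O. and Spinka, Y. (2019). Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Annales de l'Institut Henri Poincaré (B)*, 42:273–325.

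Diebold, F. X. and Mariano, R. S. (1995). Comparing predictive accuracy. *Journal of Business & Economic Statistics*, 13:253–263.

Dimitriadis, T. and Hoga, Y. (2022). Dynamic CoVaR modeling and estimation. arXiv:2206.14275.

Emmer, S., Kratz, M. and Tasche, D. (2015). What is the best risk measure in practice? A comparison of standard measures. *Journal of Risk*, 18:31–60.

Erdős, P. (1945). On a lemma of Littlewood and Offord. *Bulletin of the American Mathematical Society*, 51:898–902.

Fissler, T. and Hoga, Y. (2024). Backtesting systemic risk forecasts using multi-objective elicitability. *Journal of Business & Economic Statistics*, 42:485–498.

Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. *Annals of Statistics*, 44:1680–1707.

Girardi, G. and Ergün, A. T. (2013). Systemic risk measurement: Multivariate GARCH estimation of CoVaR. *Journal of Banking & Finance*, 37:3169–3180.

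Gneiting, T. (2011). Making and evaluating point forecasts. *Journal of the American Statistical Association*, 106:746–762.

Impagliazzo, R., Lei, R., Pitassi, T. and Sorrell, J. (2022). Reproducibility in learning. *Proceedings of the 54th ACM Symposium on Theory of Computing*.

Karbasi, A., Velegkas, G., Yang, L. F. and Zhou, F. (2023). Replicability in reinforcement learning. arXiv:2305.19562.

Kleinberg, J. and Tardos, É. (2002). Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. *Journal of the ACM*, 49:616–639.

Nolde, N. and Ziegel, J. F. (2017). Elicitability and backtesting: Perspectives for banking regulation. *Annals of Applied Statistics*, 11:1833–1874.
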